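# A short, type-free proof of the Hanson–Reading theorem on para-exceptional sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanson and Reading proved that the para-exceptional subcategories of a connected tame hereditary algebra form a lattice. With at least two non-homogeneous tubes, it is isomorphic to the McCammond–Sulway lattice and is a combinatorial Garside structure. We give a short proof, over any field, from the classical theory of exceptional sequences and tubes. It uses no case analysis by type, no computer calculation, and no theorem about the McCammond–Sulway lattice.

## 1. Introduction

### 1.1 Modules

Let $\Lambda$ be a connected tame hereditary algebra over a field, with $n$ simple modules. Modules are finite-dimensional and taken up to isomorphism. The category of regular modules is
$$\mathcal R=\mathcal H\oplus\mathcal N,\qquad \mathcal N=\mathcal T_1\oplus\dots\oplus\mathcal T_m,$$
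where $\mathcal H$ is the sum of the homogeneous tubes and the $\mathcal T_i$ are the other tubes.

A subcategory is *wide* if it is closed under kernels, cokernels and extensions. Write $\mathsf W(\mathcal X)$ for the wide subcategory generated by $\mathcal X$. Put
$$\mathcal X^\perp=\{Y:\operatorname{Hom}(X,Y)=0=\operatorname{Ext}^1(X,Y)\text{ for all }X\in\mathcal X\},$$
and define ${}^\perp\mathcal X$ dually.

A *brick* is a module whose endomorphism ring is a division ring. It is *exceptional* if it has no self-extensions. Let $\mathcal B$ be the set of bricks outside $\mathcal H$. We call its non-exceptional members *loops*.

A *para-exceptional sequence*, or *pe-sequence*, is a sequence $\mathbf X=(X_1,\dots,X_k)$ in $\mathcal B$ with $X_i\in X_j^\perp$ for $i<j$. It is *exceptional* if it contains no loop, and *maximal* if no term can be inserted. Juxtaposition denotes concatenation.

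Following [HR], define three operations on wide subcategories.

- $\operatorname{aug}\mathcal W=\mathsf W(\mathcal W\cup\mathcal H)$ if $\mathcal W$ is representation-infinite, and $\operatorname{aug}\mathcal W=\mathcal W$ otherwise.
- $\operatorname{red}\mathcal W=\mathcal W\cap\mathcal N$ if $\mathcal W\subseteq\mathcal R$ and $\mathcal W\cap\mathcal N$ is representation-finite, and $\operatorname{red}\mathcal W=\mathcal W$ otherwise.
- $\overline{\mathcal W}={}^\perp((\operatorname{aug}\mathcal W)^\perp)$.

The poset $\operatorname{pe-wide}\Lambda$ consists of the subcategories $\overline{\mathsf W(\mathbf X)}$, for pe-sequences $\mathbf X$, ordered by inclusion.

### 1.2 The McCammond–Sulway interval

Let $V=K_0(\Lambda)\otimes\mathbb R$, with its nondegenerate Euler form $\langle\, ,\rangle$. The form $(x,y)=\langle x,y\rangle+\langle y,x\rangle$ is positive semidefinite with radical $\mathbb R\delta$. Bars on subspaces denote images in the Euclidean space $\bar V=V/\mathbb R\delta$.

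Let $T$ be the set of reflections in real roots. For exceptional $X$, let $t_X$ be the reflection in $[X]$. Let $c$ be the Coxeter element of $\Lambda$, which satisfies $\langle x,y\rangle=-\langle y,cx\rangle$.

Put $H=\{x:\langle\delta,x\rangle=0\}$. The real roots in $H$, and their reflections, are *horizontal*. Let $H_i$ be the span of the classes of modules in $\mathcal T_i$, and let $H_0=\{x:(x,H)=0\}$. As recalled in Section 2, there is an orthogonal decomposition
$$\bar V=\bar H_0\oplus\bar H_1\oplus\dots\oplus\bar H_m. \tag{1}$$
The line $\bar H_0$ is the direction of the Coxeter axis. The other summands are spanned by the components of the horizontal root system.

For $\lambda\in\bar V$, the *translation* by $\lambda$ is
$$\theta_\lambda(x)=x-(\lambda,x)\delta.$$
Dually, it translates the affine space $\{\varphi\in V^*:\varphi(\delta)=1\}$ by $(\lambda,\cdot)$. The translations are exactly the linear maps that fix $\delta$ and act trivially on $\bar V$.

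Given a weighted set of letters in a group, a word is *reduced* if it has least weight among words with its product. Write $u\le v$ if some reduced word for $v$ has a prefix with product $u$. Giving reflections weight $1$ defines the interval $[1,c]_T$.

If $m\ge1$, fix real numbers $q_1,\dots,q_m$ with sum $1$. For a translation $\theta_\lambda\ne1$ in $[1,c]_T$, write $\lambda=\lambda_0+\dots+\lambda_m$ according to (1). Its *$i$-th factor* is $\theta_{\lambda_i+q_i\lambda_0}$, for $1\le i\le m$. Let $F$ be the set of all these factors, each with weight $2/m$. If $m=0$, put $F=\varnothing$.

The alphabet $T\cup F$ defines the *McCammond–Sulway interval* $[1,c]_{T\cup F}$. The original construction [MS] takes $q_i=1/m$ and also allows inverse letters. Section 8 shows that this gives the same interval.

### 1.3 The theorem

We recall two notions from [HR, §3].

Let $\mathcal C$ be a set of words. Two prefixes are equivalent if they have a common completion to a word of $\mathcal C$, and likewise for suffixes. Then $\mathcal C$ is a *chain system* if:

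- its words have bounded length;
- replacing a prefix or suffix by an equivalent one keeps a word in $\mathcal C$;
- $pax,pwx\in\mathcal C$, with $a$ a letter, implies $w=a$.

Its poset consists of the classes of prefixes in the prefix order. It is *binary* if it consists of the maximal words satisfying a condition on ordered pairs of letters.

A *combinatorial Garside structure* is an edge-labelled bounded lattice of finite height that is:

- *weighted-graded*: for some positive weights on the labels, taking finitely many values, all maximal chains have equal weight;
- *balanced*: the label words of maximal chains have the same set of prefixes as of suffixes;
- *group-like*: given $x\le y\le z$ and $x'\le y'\le z'$, if two of $[x,y],[y,z],[x,z]$ have the same set of label words as their primed counterparts, then so does the third.

**Theorem** (Hanson–Reading [HR, §§8, 11, 12]).

1. *The map $X\mapsto t_X$ extends to an injection $\omega:\mathcal B\to T\cup F$ that maps the loops onto $F$. It induces a bijection from maximal pe-sequences to reduced words for $c$.*
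2. *Put $c_{\mathbf X}=\omega(X_1)\cdots\omega(X_k)$. Then $\pi(c_{\mathbf X})=\overline{\mathsf W(\mathbf X)}$ defines a poset isomorphism $\pi:[1,c]_{T\cup F}\to\operatorname{pe-wide}\Lambda$.*
3. *These posets are lattices. In $\operatorname{pe-wide}\Lambda$ the meet is $\operatorname{red}(\mathcal U\cap\mathcal V)$. The maps $\mathcal U\mapsto\operatorname{aug}(\mathcal U^\perp)$ and $\mathcal U\mapsto\operatorname{aug}({}^\perp\mathcal U)$ are inverse anti-automorphisms, which gives the join. If $m\le1$, the elements are the subcategories generated by exceptional sequences.*
4. *Let $m\ge2$. The maximal pe-sequences form a binary chain system. Its labelled poset is isomorphic, via $\omega$, to $[1,c]_{T\cup F}$, and is a combinatorial Garside structure. An inclusion $\mathcal U\subseteq\mathcal V$ in $\operatorname{pe-wide}\Lambda$ is a cover exactly when ${}^\perp\mathcal U\cap\mathcal V$ contains a unique member of $\mathcal B$. That member is its label.*

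### 1.4 Earlier work and what is new

McCammond and Sulway [MS] constructed the interval and proved its lattice and Garside properties. The only earlier proof of the full theorem that I know is in [HR].

There, part 1 uses structural results of [MS], annulus models [BR, Re] in the classical types, and computation in types $\widetilde E_6,\widetilde E_7,\widetilde E_8,\widetilde F_4$. The other parts use results of Dichev [Di], Ingalls–Paquette–Thomas [IPT] and Igusa–Sen [ISe] on tubes, followed by case analyses of $\operatorname{aug}$, $\operatorname{red}$ and the closure. Krause [Kr] and Cheng [Ch] relate a single tube to noncrossing partitions of type $B$. Yan and Zhu [YZ] apply the results of [HR, MS].

What is new here is the proof. It has three steps.

- One short lemma splits a brick off a wide subcategory, whether the brick is exceptional or a loop. This replaces the results on wide subcategories of tubes.
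- A choice of one loop from each tube can be exchanged for an exceptional pair. Rotating words by $c$, and sequences by the Auslander–Reiten translate, then reduces part 1 to the classical correspondence for exceptional sequences. This replaces the models, the computation and the input from [MS].
- The interval is identified with the family of sets $\mathcal X^\perp\cap\mathcal B$, for $\mathcal X\subseteq\mathcal B$. This family is closed under intersection, so it is a lattice.

The underlying techniques are familiar. Universal extensions come from perpendicular calculus [GL], rotation from helices [GR], and the use of intersections from Ingalls–Thomas [IT]. Lemma 5 is a dimension count of the kind used in [MS].

## 2. Classical input

We use the following standard results, all of which are also background in [HR].

**(B1) Perpendicular categories** [GL]. The categories $\mathcal X^\perp$ and ${}^\perp\mathcal X$ are wide and depend only on $\mathsf W(\mathcal X)$. Every wide subcategory is generated by its simple objects, which are bricks.

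**(B2) Exceptional sequences** [CB, Ri]. An exceptional sequence $\mathbf{XZ}$ has length at most $n$ and extends to an exceptional sequence $\mathbf{XYZ}$ of length $n$. If $\mathbf{XZ}$ has length $n$, then $\mathbf Z^\perp=\mathsf W(\mathbf X)$ and ${}^\perp\mathbf X=\mathsf W(\mathbf Z)$.

**(B3) Reflection factorizations** [IS, HK]. The reflection length of $c$ is $n$. The map $X\mapsto t_X$ is injective on exceptional modules. It maps the exceptional sequences of length $n$ onto the factorizations of $c$ into $n$ reflections.

**(B4) Tame algebras** [DR1, DR2].

- The class of an indecomposable is a positive real root or a multiple of $\delta$. Each positive real root is the class of exactly one indecomposable. An indecomposable is regular if and only if its class lies in $H$. Non-regular indecomposables are exceptional.
- The category $\mathcal R$ is wide, and there are no nonzero maps or extensions between different tubes. The category $\mathcal H$ is nonzero and its classes lie in $\mathbb R\delta$.
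- The translate $\tau$ is an autoequivalence of each tube. For regular $X,Y$ we have $[\tau X]=c[X]$ and $\operatorname{Ext}^1(X,Y)\cong D\operatorname{Hom}(Y,\tau X)$.
- The tube $\mathcal T_i$ has $r_i\ge2$ simple objects, permuted cyclically by $\tau$. Their classes form a basis of $H_i$, and $\sum_i(r_i-1)=n-2$.
- The indecomposables of $\mathcal T_i$ are uniserial in $\mathcal T_i$. There is one for each top $S$ and length $\ell\ge1$, with factors $S,\tau S,\dots,\tau^{\ell-1}S$. It is exceptional if $\ell<r_i$, a loop with class in $\mathbb R\delta$ if $\ell=r_i$, and not a brick if $\ell>r_i$.

Tops, lengths and composition factors of regular modules always refer to $\mathcal R$.

By (B4), the spaces $\bar H_1,\dots,\bar H_m$ are orthogonal, of dimensions $r_i-1$, so their sum is $\bar H$. This gives (1), and $c$ preserves each summand. Each horizontal root is $\pm[X]$ for an indecomposable $X$ in exactly one $\mathcal T_i$. Finally, $(x,y)=\langle y,(1-c)x\rangle$ gives
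$$\ker(1-c)=\mathbb R\delta,\qquad \operatorname{im}(1-c)=H. \tag{2}$$

**Lemma 1.** *If $P$ is a non-regular indecomposable, then $P^\perp$ and ${}^\perp P$ are representation-finite, and all their bricks are exceptional.*

*Proof.* Since $\langle P,\delta\rangle=-\langle\delta,P\rangle\ne0$, the classes in either category lie in a hyperplane not containing $\delta$. So the indecomposables have real roots as classes, and the bricks are exceptional. The form $(\,,)$ is positive definite on the hyperplane. Real roots are lattice vectors of bounded norm, so only finitely many lie in it. ∎

Thus, if $\mathcal X$ is representation-infinite or contains a non-exceptional brick, both its perpendicular categories lie in $\mathcal R$. In particular $\mathcal H^\perp={}^\perp\mathcal H=\mathcal N$, and *every pe-sequence is exceptional or lies in $\mathcal N$*. The terms of a pe-sequence are distinct and $\mathcal N$ has finitely many bricks. Hence pe-sequences have bounded length.

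For a loop $M\in\mathcal T_i$ with top $S$, put
$$\mathbf S_M=(\tau S,\tau^2S,\dots,\tau^{r_i-1}S).$$
This is an exceptional sequence by the formula for $\operatorname{Ext}^1$ in (B4).

**Lemma 2.** *The category $M^\perp\cap\mathcal T_i$ consists of the objects without $S$ as a composition factor. Thus it equals $\mathsf W(\mathbf S_M)$ and contains no loop.*

*Proof.* Let $Y\in\mathcal T_i$ be indecomposable. Since $\langle M,Y\rangle=0$, we have $Y\in M^\perp$ exactly when $\operatorname{Hom}(M,Y)=0$. A nonzero image of $M$ has top $S$. Conversely, if $S$ occurs in $Y$, the shortest subobject of $Y$ with top $S$ has length at most $r_i$, so it is a quotient of $M$. ∎

## 3. Splitting off a brick

Consider the smallest class of modules that contains $0$ and $\mathcal X$, and contains all three terms of a short exact sequence whenever it contains two. We say its members are *built from* $\mathcal X$. They lie in $\mathsf W(\mathcal X)$, and their classes lie in the span of the classes of $\mathcal X$.

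**Lemma 3.** *Let $X$ be a brick in a wide subcategory $\mathcal W$. Suppose that $X$ is exceptional or that $\mathcal W\subseteq\mathcal R$. Then $\mathcal W$ is built from $X$ and $\mathcal W\cap X^\perp$. It is also built from $X$ and $\mathcal W\cap{}^\perp X$.*

*Proof.* The two statements have dual proofs, and we prove the first. Let $Y\in\mathcal W$.

Suppose $\operatorname{Hom}(X,Y)=0$. If $X$ is not exceptional, then $[X]\in\mathbb R\delta$ and $[Y]\in H$. So $\langle X,Y\rangle=0$ and $Y\in X^\perp$. If $X$ is exceptional, take the universal extension
$$0\to Y\to Y'\to X^e\to0,$$
for which $\operatorname{Hom}(X,X^e)\to\operatorname{Ext}^1(X,Y)$ is bijective. Then $Y'\in\mathcal W\cap X^\perp$. In both cases $Y$ is built.

In general, use induction on $\dim Y$, and take a nonzero map $f:X\to Y$. Since $X$ is a brick, $\operatorname{Hom}(X,\ker f)=0$. So $\ker f$ is built, and hence so is $\operatorname{im}f$. By induction $\operatorname{coker}f$ is built, and hence so is $Y$. ∎

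**Corollary 4.**

(a) *Let $\mathcal W$ be wide, and suppose that $\mathcal W\subseteq\mathcal N$ or that all its bricks are exceptional. Every pe-sequence $\mathbf{XZ}$ in $\mathcal W$ extends to a pe-sequence $\mathbf{XYZ}$ in $\mathcal W$ from which $\mathcal W$ is built.*

(b) *For $\mathcal W=\mathcal N$, the extended sequence has at least $r_i$ terms in $\mathcal T_i$, and exactly one of these is a loop.*

(c) *A wide subcategory not contained in $\mathcal R$ is generated by an exceptional sequence. For every $\mathcal X\subseteq\mathcal B$, the category $\mathsf W(\mathcal X)$ is generated by a pe-sequence.*

*Proof.* (a) Take $\mathbf Y$ as long as possible. Then $\mathcal W\cap{}^\perp(\mathbf{XY})\cap\mathbf Z^\perp$ has no bricks, so it is zero. Apply Lemma 3 repeatedly, splitting off the terms of $\mathbf{XY}$ from the left and those of $\mathbf Z$ from the right.

(b) The projection $\mathcal N\to\mathcal T_i$ is exact, so $\mathcal T_i$ is built from the terms in it. Their classes therefore span $H_i$. If all were exceptional, their Euler matrix would be triangular with positive diagonal, and the Euler form would be nondegenerate on $H_i$. But $\delta\in H_i$ and $\langle\delta,H_i\rangle=0$. So there is a loop, and Lemma 2 excludes a second.

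(c) Suppose $\mathcal W$ contains a non-regular indecomposable $P$. By Lemma 1 and (a), $\mathcal W\cap P^\perp$ is generated by an exceptional sequence $\mathbf Y$. By Lemma 3, $\mathbf YP$ generates $\mathcal W$. For the last statement it remains to treat $\mathcal X\subseteq\mathcal N$, where (a) applies. ∎

## 4. The factored translations

In this section $m\ge1$. Put $\omega(X)=t_X$ for exceptional $X$, so that $c_{\mathbf X}$ is defined for exceptional sequences.

**Lemma 5.** *Suppose a word in reflections and translations has product $c$ and contains fewer than $n$ reflections. Then it contains exactly $n-2$. They are horizontal, and $r_i-1$ of their roots lie in $H_i$, for $1\le i\le m$.*

*Proof.* By determinants, there are at most $n-2$ reflections. Translations act trivially on $\bar V$, so the span of the roots in $\bar V$ contains $(1-c)\bar V$. By (2) this is $\bar H$, of dimension $n-2$. The roots therefore form a basis of $\bar H=\bar H_1\oplus\dots\oplus\bar H_m$. Being horizontal, each lies in one summand. ∎

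A *transversal* is a sequence $\mathbf M=(M_1,\dots,M_m)$ of loops $M_i\in\mathcal T_i$. Given one, put $\mathbf S=\mathbf S_{M_1}\cdots\mathbf S_{M_m}$. This is an exceptional sequence of length $n-2$. By (B2), choose a pair $\mathbf P$ such that $\mathbf{SP}$ is exceptional. Using (B3), put
$$w_{\mathbf M}=c_{\mathbf P}=c_{\mathbf S}^{-1}c.$$

By Lemma 2 and (B2), $\mathbf M^\perp\cap\mathcal N=\mathsf W(\mathbf S)=\mathbf P^\perp$, and this category contains no loop. Also $\mathbf M^\perp\subseteq\mathcal R$. We obtain the *exchange rule*:
$$\mathbf{XM}\text{ is a pe-sequence}\iff\mathbf{XP}\text{ is an exceptional sequence}. \tag{3}$$

**Lemma 6.** *The elements $w_{\mathbf M}$ are exactly the nontrivial translations in $[1,c]_T$.*

*Proof.* Since $T$ is closed under conjugation, $[1,c]_T$ is also the set of products of suffixes of reduced $T$-words for $c$. So $1\ne w_{\mathbf M}\in[1,c]_T$.

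The classes of $\mathbf{SP}$ form a basis of $V$. Those of $\mathbf P$ therefore span the plane $\{x:\langle x,\mathbf S\rangle=0\}$, which contains $\delta$. So they are proportional in $\bar V$, and $c_{\mathbf P}$ is a translation.

Conversely, let $w\ne1$ be a translation in $[1,c]_T$. By (B3), $c=c_{\mathbf X}w$ for an exceptional sequence $\mathbf X$ of length less than $n$. By Lemma 5, $\mathbf X$ has length $n-2$ and lies in $\mathcal N$. By Corollary 4(a,b), $\mathbf{XM}$ is a pe-sequence for some transversal $\mathbf M$. Now (3) and (B3) give $c=c_{\mathbf X}w_{\mathbf M}$, so $w=w_{\mathbf M}$. ∎

**Lemma 7.** *The $i$-th factor of $w_{\mathbf M}$ depends only on $M_i$. Call it $\omega(M_i)$. This defines a bijection from the loops to $F$. Moreover, $c_{\mathbf M}=w_{\mathbf M}$, and*
$$\omega(\tau X)=c\,\omega(X)\,c^{-1}\qquad(X\in\mathcal B\cap\mathcal N). \tag{4}$$

*Proof.* Write $w_{\mathbf M}=\theta_\lambda$. The component $\lambda_j$ is determined by the restriction to $H_j$. The map $c_{\mathbf S}^{-1}c$ restricts to $c$ on $H_0$ and to $c_{\mathbf S_{M_i}}^{-1}c$ on $H_i$. So $\lambda_0$ is independent of $\mathbf M$, and $\lambda_i$ depends only on $M_i$. Thus $\omega$ is well defined on loops, and it maps them onto $F$ by Lemma 6. Since $\sum q_i=1$, we have $c_{\mathbf M}=w_{\mathbf M}$.

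For injectivity, let $M\in\mathcal T_i$ be a loop with top $S$. Put $r=r_i$ and $\beta_j=[\tau^jS]$. These roots have Cartan matrix $\widetilde A_{r-1}$ and sum $[M]$. The element $c_{\mathbf S_M}$ fixes $[M]$, sends $\beta_j$ to $\beta_{j+1}$ for $1\le j\le r-2$, and sends $\beta_{r-1}$ to $-(\beta_1+\dots+\beta_{r-1})=\beta_0-[M]$. Hence $\omega(M)$ acts by
$$\beta_0\mapsto\beta_0-[M],\qquad \beta_{r-1}\mapsto\beta_{r-1}+[M], \tag{5}$$
and fixes the classes of all other simple objects of $\mathcal N$. So $\omega(M)$ determines $S$, and hence $M$.

For exceptional $X$, equation (4) follows from $[\tau X]=c[X]$. This gives $cw_{\mathbf M}c^{-1}=w_{\tau\mathbf M}$. Since $c\theta_\lambda c^{-1}=\theta_{c\lambda}$ and $c$ preserves (1), conjugation by $c$ takes $i$-th factors to $i$-th factors. This proves (4) for loops. ∎

## 5. Reduced words

Give *colour* $i$ to the reflections with root in $H_i$ and to the letters $\omega(M)$ for loops $M\in\mathcal T_i$. A letter of colour $i$ preserves $H_i$ and fixes $H_j$ pointwise for $j\ne0,i$. Letters of different colours commute.

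Consider two invertible moves on words in coloured letters:

- *swap* adjacent letters of different colours;
- *rotate* $a_1\cdots a_k$ to $(ca_kc^{-1})\,a_1\cdots a_{k-1}$.

These moves and their inverses preserve the weight and the property of having product $c$. They also preserve the property of being the image under $\omega$ of a pe-sequence. For swaps, this is the orthogonality of different tubes. For rotations, it follows from (4) and
$$Y\in X^\perp\iff\tau X\in Y^\perp\qquad(X,Y\in\mathcal R). \tag{6}$$
Indeed, (B4) gives $\operatorname{Ext}^1(X,Y)\cong D\operatorname{Hom}(Y,\tau X)$ and $\operatorname{Ext}^1(Y,\tau X)\cong D\operatorname{Hom}(X,Y)$.

A coloured word with exactly one translation of each colour can be moved to the *normal form*
$$t_1\cdots t_k\,\omega(M_1)\cdots\omega(M_m), \tag{7}$$
with $t_j\in T$ and $\mathbf M$ a transversal. To see this, whenever the last letter of some colour is a reflection, swap it to the end and rotate. This decreases the number of reflections standing to the right of the translation of their own colour. When none remain, swaps produce (7).

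**Proposition 8.**

(a) *Every pe-sequence $\mathbf{XZ}$ extends to a pe-sequence $\mathbf{XYZ}$ whose word has weight $n$ and product $c$.*

(b) *Every word in $T\cup F$ with product $c$ and weight at most $n$ has weight exactly $n$ and is the image of a pe-sequence.*

*Proof.* For exceptional sequences and words in $T$, these statements are (B2) and (B3). This includes the case $m=0$.

(a) In the remaining case, $\mathbf{XZ}$ lies in $\mathcal N$. Extend it as in Corollary 4(a,b), and move the result to a normal form $\mathbf X'\mathbf M$. Then $\mathbf X'$ has at least $\sum(r_i-1)=n-2$ terms. By (3), $\mathbf X'\mathbf P$ is exceptional, so it has exactly $n$ terms and product $c$. The words of $\mathbf M$ and $\mathbf P$ have the same product and the same weight $2$. Hence $\mathbf X'\mathbf M$ has weight $n$ and product $c$, and so does the extended sequence.

(b) Suppose the word contains a translation. By Lemma 5, all its letters are coloured, and it has $n-2$ reflections, of which $r_i-1$ have colour $i$.

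Suppose it has no translation of colour $i$. Then $c$ acts on $H_i$ as the product of those $r_i-1$ reflections, so the span of their roots contains $(1-c)H_i$. Now $c$ cyclically permutes the classes of the simple objects of $\mathcal T_i$. In this basis, $(1-c)H_i$ is the space of vectors with coordinate sum zero. It has dimension $r_i-1$, so it equals the span of the roots. But each root is $\pm[X]$ for a nonzero $X\in\mathcal T_i$, and so has nonzero coordinate sum. This is a contradiction.

So each colour has a translation. The weight bound forces exactly one of each colour, and total weight $n$. Move the word to the form (7), and replace the word of $\mathbf M$ by that of $\mathbf P$. The result is a factorization of $c$ into $n$ reflections. By (B3), it comes from an exceptional sequence $\mathbf{XP}$. By (3), $\mathbf{XM}$ is a pe-sequence. Now undo the moves. ∎

**Proof of part 1.** By Proposition 8(a), pe-sequences have weight at most $n$. The maximal ones are exactly those of weight $n$, and they have product $c$. By (b), their words are exactly the reduced words for $c$. The map $\omega$ is injective by (B3) and Lemma 7. ∎

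This also gives the explicit rules checked type by type in [HR, §7]. Let $M$ be a loop with top $S$, and let $X$ be exceptional in the same tube. By Lemma 2 and (6), $t_X\,\omega(M)$ begins a reduced word for $c$ exactly when $S$ does not occur in $X$. The word $\omega(M)\,t_X$ does so exactly when $S$ does not occur in $\tau X$.

## 6. The lattice and Garside properties

Write $L=[1,c]_{T\cup F}$. A consecutive subword of a reduced word is reduced, and may be replaced by any reduced word with the same product. By Proposition 8, therefore, $L$ consists of the products of pe-sequences. The reduced words for $u\in L$ are the words of the pe-sequences with product $u$.

Let $A(u)\subseteq\mathcal B$ be the set of all terms of pe-sequences with product $u$.

**Lemma 9.** *If $\mathbf{XYZ}$ is a maximal pe-sequence, then $A(c_{\mathbf Y})={}^\perp\mathbf X\cap\mathbf Z^\perp\cap\mathcal B$.*

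*Proof.* Any pe-sequence with product $c_{\mathbf Y}$ can replace $\mathbf Y$, which gives one inclusion. If $B$ lies in the right side, then $\mathbf XB\mathbf Z$ is a pe-sequence. Extend it to a maximal one $\mathbf XB\mathbf Y'\mathbf Z$. Cancelling in the group gives $c_{B\mathbf Y'}=c_{\mathbf Y}$. ∎

Complete a pe-sequence $\mathbf X$ with product $u$ on either side. Lemma 9 gives
$$\begin{aligned}\mathbf X^\perp\cap\mathcal B&=A(cu^{-1})=A(u)^\perp\cap\mathcal B,\\ {}^\perp\mathbf X\cap\mathcal B&=A(u^{-1}c)={}^\perp A(u)\cap\mathcal B.\end{aligned}\tag{8}$$
In each line, the second equality follows by intersecting the first over all choices of $\mathbf X$.

**Proposition 10.** *The map $A$ is a poset isomorphism from $L$ to $\{\mathcal X^\perp\cap\mathcal B:\mathcal X\subseteq\mathcal B\}$. Hence $L$ is a complete lattice, and $A(u\wedge v)=A(u)\cap A(v)$.*

*Proof.* Clearly $u\le v$ implies $A(u)\subseteq A(v)$. Conversely, suppose $A(u)\subseteq A(v)$. Write $u=c_{\mathbf X}$ and $v^{-1}c=c_{\mathbf Z}$. By (8), $A(v)=\mathbf Z^\perp\cap\mathcal B$, so $\mathbf{XZ}$ is a pe-sequence. Extend it to a maximal one $\mathbf{XYZ}$. Then $c_{\mathbf{XY}}=v$, so $u\le v$.

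By (8), the image of $A$ consists of the sets $\mathbf Z^\perp\cap\mathcal B$ for pe-sequences $\mathbf Z$. By Corollary 4(c) and (B1), these are all the sets $\mathcal X^\perp\cap\mathcal B$. This family is closed under arbitrary intersections. ∎

**Proof of the chain system and Garside assertions in part 4.** Let $m\ge2$. The only reduced word for a letter is that letter itself. For a letter in $F$, this holds because $2/m$ is the least weight of a letter. For a reflection, any word for it contains a reflection, by determinants, and this uses all the weight.

Two prefixes of reduced words for $c$ are equivalent exactly when their products agree, and likewise for suffixes. The three chain system axioms now follow from bounded length, replacement of subwords, and the previous paragraph. The system is binary by definition, and its poset is $L$.

The covers of $L$ are the relations $u<ua$ with $a$ a letter. The label words of $[u,v]$ are therefore the reduced words for $u^{-1}v$. This set determines $u^{-1}v$ and is determined by it, so $L$ is group-like. All maximal chains have weight $n$. By Proposition 8(a), the prefixes and the suffixes are both the words of all pe-sequences, so $L$ is balanced. It is a lattice by Proposition 10. ∎

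## 7. Passing to subcategories

It remains to translate from sets of bricks to the subcategories of Section 1.1. Note that a representation-finite wide subcategory contains no loop. Indeed, for a loop $M\in\mathcal T_i$, the category $\mathsf W(M)$ has indecomposables of lengths $r_i,2r_i,\dots$.

**Lemma 11.** *For $\mathcal X\subseteq\mathcal B$, we have $(\operatorname{aug}\mathsf W(\mathcal X))^\perp=\mathsf W(\mathcal X^\perp\cap\mathcal B)$. The same holds for left perpendiculars.*

*Proof.* If $\mathsf W(\mathcal X)$ is representation-finite, it is generated by an exceptional sequence, by Corollary 4(c). By (B2), so is $\mathcal X^\perp$, and both sides equal $\mathcal X^\perp$. Otherwise $\mathcal X^\perp\subseteq\mathcal R$ by Lemma 1. Since $\mathcal H^\perp=\mathcal N$, both sides equal $\mathcal X^\perp\cap\mathcal N$. The left version is symmetric. ∎

**Proof of part 2.** Let $u=c_{\mathbf X}$. By Lemma 11 and (8),
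$$\overline{\mathsf W(\mathbf X)}={}^\perp(\mathbf X^\perp\cap\mathcal B)={}^\perp A(cu^{-1}). \tag{9}$$
The last expression shows that $\pi(u)$ is well defined. The middle one shows that $\pi$ preserves order. By (8), $\pi(u)\cap\mathcal B=A(u)$, so $\pi$ reflects order by Proposition 10. It is surjective by definition. ∎

**Proof of part 3.** The lattice property follows from part 2 and Proposition 10.

If $\mathbf X$ is exceptional, (9) and (B2) give $\pi(c_{\mathbf X})=\mathsf W(\mathbf X)$. If $m=1$, a letter $\omega(M)$ can be replaced by the word of the pair $\mathbf P$. So for $m\le1$, every element of $L$ is the product of an exceptional sequence. This proves the last assertion of part 3.

For the formulas, let $\mathcal U={}^\perp\mathcal X$ with $\mathcal X\subseteq\mathcal B$, and put $\mathcal U_0=\mathsf W(\mathcal U\cap\mathcal B)$. We claim that
$$\mathcal U_0\text{ representation-infinite}\ \Longrightarrow\ \operatorname{aug}\mathcal U_0=\mathcal U. \tag{10}$$
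Indeed, Lemma 1 then gives $\mathcal X\subseteq\mathcal N$, so $\mathcal H\subseteq\mathcal U$. Also $\mathcal U$ is generated by bricks, each lying in $\mathcal B$ or $\mathcal H$.

It follows that
$$\pi(u)=\operatorname{aug}\mathsf W(A(u)). \tag{11}$$
If $\mathsf W(A(u))$ is representation-infinite, this is (10). Otherwise $u=c_{\mathbf X}$ with $\mathbf X$ exceptional, and $\pi(u)=\mathsf W(\mathbf X)\subseteq\mathsf W(A(u))\subseteq\pi(u)$.

Now take $\mathcal U=\pi(u)\cap\pi(v)$. By Proposition 10 and (11), $\pi(u\wedge v)=\operatorname{aug}\mathcal U_0$. If $\mathcal U\not\subseteq\mathcal R$, then $\mathcal U_0=\mathcal U$ by Corollary 4(c). If $\mathcal U\subseteq\mathcal R$, then $\mathcal U_0=\mathcal U\cap\mathcal N$. In both cases, (10) and the definitions give $\operatorname{aug}\mathcal U_0=\operatorname{red}\mathcal U$. This is the meet formula.

Finally, (11), Lemma 11 and (8) give
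$$\pi(u)^\perp=\mathsf W(A(cu^{-1})),\qquad{}^\perp\pi(u)=\mathsf W(A(u^{-1}c)). \tag{12}$$
Applying $\operatorname{aug}$ gives $\pi(cu^{-1})$ and $\pi(u^{-1}c)$, respectively. The two order-reversing maps in part 3 are therefore mutually inverse. ∎

**End of the proof of part 4.** Let $u\le v$. Choose a maximal pe-sequence $\mathbf{XYZ}$ with $c_{\mathbf X}=u$ and $c_{\mathbf{XY}}=v$. By (12), (8) and Lemma 9,
$${}^\perp\pi(u)\cap\pi(v)\cap\mathcal B={}^\perp\mathbf X\cap\mathbf Z^\perp\cap\mathcal B=A(u^{-1}v).$$
This set is empty if $u=v$. It consists of the label if $v$ covers $u$. Otherwise $\mathbf Y$ has at least two terms, and the set contains them all. ∎

This completes the proof of the theorem.

## 8. Inverse letters

The theorem holds for the alphabet $T\cup F$ with arbitrary real $q_i$ of sum $1$. We now compare it with the convention that also admits $F^{-1}$, with weight $2/m$.

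**Proposition 12.** *Admitting $F^{-1}$ does not change the reduced words for $c$, unless there is a set $I$ of indices with all $r_i=2$ for which the $q_i$, $i\in I$, sum to zero and are not all zero. In particular, nothing changes if all $q_i\ge0$.*

*Proof.* Consider a word for $c$ of weight at most $n$ that contains a translation. The argument of Proposition 8(b) still gives exactly one translation of each colour. It moves the word to
$$t_1\cdots t_{n-2}\prod_i\omega(M_i)^{\varepsilon_i},\qquad\varepsilon_i=\pm1.$$
Let $I=\{i:\varepsilon_i=-1\}$. Comparison with $c=c_{\mathbf S}\prod_i\omega(M_i)$ shows that $\prod_{i\in I}\omega(M_i)^2$ is a product of horizontal reflections.

Restricting to $H_0$ gives $\sum_{i\in I}q_i\lambda_0=0$. By (2), $c$ is not the identity on $H_0$, so $\lambda_0\ne0$. Hence $\sum_{i\in I}q_i=0$. For positive $q_i$, this already forces $I=\varnothing$.

For $i\in I$, restrict to $H_i$. The reflections of colour $i$ generate the Weyl group $W_i$ of type $\widetilde A_{r_i-1}$, which $c$ normalizes. On $H_i$ we have $c\in W_i\,\omega(M_i)$ and $\omega(M_i)^2\in W_i$, so $c^2\in W_i$. Since $c^2$ permutes the simple roots of $W_i$, it is the identity there. Thus $r_i=2$.

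Outside the stated exception, it follows that $q_i=0$ for all $i\in I$. Then (5) gives $\omega(M)^{-1}=\omega(\tau M)\in F$ for the loops $M$ of these tubes. So the original word was already a word in $T\cup F$. ∎

The exception is necessary. For such a set $I$, replacing $\omega(M_i)$ by $\omega(\tau M_i)^{-1}$ for all $i\in I$ preserves the product of a transversal and introduces a letter outside $F$. An example is type $\widetilde D_4$ with $q=(1,1,-1)$. For these parameters, the statement quoted in [HR, §6] that inverse letters cannot occur does not hold, and one must use the alphabet $T\cup F$, as in the theorem.
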